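# Balancing Branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study finite dimensional approximations to the hermitian-Einstein metric of a Higgs bundle. Donagi and Wijnholt proposed an iteration for this purpose and conjectured that it converges in the stable case. We show that their operator is not defined on all initial data, and we replace it by an order preserving one. For any twist, and for Higgs fields with arbitrary poles, the new iteration at large level converges from every starting point exactly when the Higgs bundle is Gieseker polystable. For slope stable Higgs bundles without poles, its fixed points tend to the hermitian-Einstein metric and have a complete expansion in the inverse level. We give a global error bound for the iteration, uniform in the level and with optimal exponent. We deduce the Donagi-Wijnholt conjecture on bounded sets of initial data, and the approximation theorem announced by Garcia-Fernandez, Keller and Ross.

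**Contents**

1. Introduction
2. Balanced Metrics
3. The Continuum Limit

## 1. Introduction

### *1.1. Solving the D-terms*

The spectrum and superpotential of a holomorphic brane configuration can be computed from its spectral sheaf. Normalized couplings also require the hermitian-Einstein metric of the Higgs bundle. Stability tells us that this metric exists, but gives no way to find it.

For bundles without a Higgs field there is a good numerical method, due to Donaldson [2]. One builds a metric from the sections of $E\otimes L^m$ and an $N\times N$ matrix, and improves the matrix by iterating a $T$-operator. Wang showed that the fixed points, or balanced metrics, detect Gieseker stability, and that they approximate the hermitian Yang-Mills metric of a slope stable bundle [3]. The iteration was implemented in [4] and shown to converge in [5,6]. Its asymptotic rate was found by Ioos and Polterovich [7], with a prefactor whose dependence on $m$ was not controlled.

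In section 3.3 of [1], Donagi and Wijnholt proposed a $T$-operator for Higgs bundles, related to earlier work on vortices [8]. They conjectured that in the stable case it has a unique fixed point, that the iteration converges, and that the result approaches the hermitian-Einstein metric as $m\to\infty$. They also asked for a version allowing poles, as needed in $F$-theory.

The closest subsequent work is [9,10]. Garcia-Fernandez and Ross [9] defined a balance condition when the dual of the twisting bundle is globally generated, and related it to Gieseker polystability. Garcia-Fernandez, Keller and Ross [10] gave a different condition for the cotangent twist, and showed that it implies Gieseker semistability. Both papers prove that *if* the balanced metrics converge (with a further hypothesis in [9]), then the limit solves the $D$-terms. The converse was deferred to a sequel, which to our knowledge has not appeared. Neither paper proves convergence of an iteration. The recent iterations of [11] do converge for Higgs bundles, but each of their steps is an elliptic PDE.

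### *1.2. Positivity*

Our starting point is that $[\Phi,\Phi^\dagger]$ is a difference of two positive terms. We put one of them in the $L^2$ inner product and the other in the Fubini-Study metric. Each half of the iteration then becomes a completely positive map followed by an inversion. This has three consequences.

- At fixed large $m$, the iteration converges exactly for Gieseker polystable Higgs bundles, for any twist and any poles. This is statement (A) in section 2.4.
- For slope stable Higgs bundles without poles, $O(m\log m)$ steps produce the hermitian-Einstein metric up to an error $O(1/m)$. The bound behind this is statement (B) in section 3.1. Its uniformity in $m$ appears to be new even for $\Phi=0$.
- The operators of [1] and [10] are small perturbations of ours, so the conclusions carry over to them on bounded sets. This is statement (C). For the operator of [1], some such restriction is necessary.

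Several of the tools come from elsewhere. Alternating a completely positive map with its adjoint is Gurvits' operator scaling, and Hilbert's projective metric is a standard way to analyze it [12]. Seyyedali [6] used order preservation for the $T$-operator with $\Phi=0$. The comparison of the Berezin transform with the heat operator appears in [7,13]. What we add is the splitting of the Higgs term, and a two-sided bound by a linear iteration which gives estimates uniform in $m$.

We do not prove that the limit $m\to\infty$ exists when $\Phi$ has poles.

## 2. Balanced Metrics

### *2.1. Higgs bundles and the T-operator*

Let $X$ be a connected projective manifold of dimension $d$, and $L$ an ample hermitian line bundle with Kähler form $\omega=\sqrt{-1}F_L$. Let $\nu$ be the probability measure proportional to $\omega^d$. We take a holomorphic bundle $E$ of rank $r$ and a Higgs field $\Phi:E\to E\otimes K$. Here $K$ is any holomorphic vector bundle with a smooth hermitian metric. For $7$-branes, $d=2$ and $K$ is the canonical bundle.

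In a local unitary frame of $K$, the Higgs field has components $\phi_a$, $a\geq1$. A star denotes the conjugate transpose, so the adjoint for a metric $h$ on $E$ is $\phi_a^\dagger=h^{-1}\phi_a^*h$. We write $[\Phi,\Phi^\dagger]=\sum_a[\phi_a,\phi_a^\dagger]$. The $D$-term equation is

$$
\mathcal D(h)\equiv\sqrt{-1}\Lambda F_h+[\Phi,\Phi^\dagger]+\tfrac12\sigma-\zeta=0, \tag{2.1}
$$

where $\sigma=\Lambda\,\mathrm{Ric}(\omega)$ and the constant $\zeta$ is fixed by $\int\mathrm{tr}\,\mathcal D\,d\nu=0$. The term $\sigma/2$ can be removed by a conformal change of $h$ which does not depend on $E$.

If $a,b$ are the best constants with $ah\le h'\le bh$ on all of $X$, we set

$$
\delta(h,h')=\log(b/a),\qquad \delta_T(h,h')=\max(\log b,-\log a).
$$

These are the Hilbert and Thompson distances, and we use them for positive matrices as well. The first vanishes exactly when $h'$ is a constant multiple of $h$. An order preserving map which is homogeneous of degree one increases neither.

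Put $\varepsilon=1/m$, $V=H^0(E\otimes L^m)$ and $N=\dim V$. We take $m$ large enough that $V$ generates $E\otimes L^m$. A basis of $V$ gives an $r\times N$ matrix $s(x)$, written in a unit frame of $L^m$. For a positive $N\times N$ matrix $M$, define

$$
T'(M)^{-1}=\frac Nr\int s^*\,\Theta\big((sMs^*)^{-1}\big)\,s\,d\nu,\qquad
\Theta(h)=h\left(1-\frac{\varepsilon\gamma_0\,[\Phi,\Phi^\dagger]}{1+\varepsilon\gamma_1|\Phi|_h^2}\right). \tag{2.2}
$$

Here $\gamma_0$ is a rational function of $m$ tending to $1$, and $\gamma_1\ge0$ is a constant. Up to normalization conventions, $\gamma_1=0$ gives the operator of [1]. For $\gamma_0=1$, $\gamma_1=2(r-1)$ and $K=\Omega^1_X$, the fixed points are the balanced metrics of [10].

Let us see what can go wrong when $\gamma_1=0$. We use an example from [1]: a curve of genus at least two with canonical bundle $K$, and

$$
E=K^{-1/2}\oplus K^{1/2},\qquad \Phi=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
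$$

This Higgs bundle is stable. Take $M=\mathrm{diag}(tM_1,M_2)$, so that $(sMs^*)^{-1}=\mathrm{diag}(h_1/t,h_2)$. Then

$$
\Theta_{11}=\frac{h_1}{t}\Big(1-\frac{\varepsilon\gamma_0}{t}\,|\Phi|^2_{h_1\oplus h_2}\Big).
$$

This is positive for large $t$ and everywhere negative for small $t$. Hence $T'(M)^{-1}$ is indefinite for small $t$, and singular for some intermediate $t$. At every large level there are initial data on which $T'$ is not defined.

### *2.2. An order preserving operator*

Put $A_0=s$ and $A_a=\sqrt\varepsilon\,\phi_as$ for $a\ge1$. We introduce two completely positive maps,

$$
\mathcal A(M)=\sum_{a\ge0}A_aMA_a^*,\qquad \mathcal B(h)=\frac Nr\int\sum_{a\ge0}A_a^*hA_a\,d\nu .
$$

They do not depend on the unitary frame of $K$, and they are adjoint:

$$
\frac Nr\int\mathrm{tr}\big(h\,\mathcal A(M)\big)\,d\nu=\mathrm{tr}\big(M\,\mathcal B(h)\big). \tag{2.3}
$$

Our iteration, on matrices and on metrics respectively, is

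$$
FS(M)=\mathcal A(M)^{-1},\qquad T(M)=\mathcal B\big(FS(M)\big)^{-1},\qquad \mathcal T(h)=FS\big(\mathcal B(h)^{-1}\big). \tag{2.4}
$$

Thus $\mathcal T\circ FS=FS\circ T$. Both $T$ and $\mathcal T$ are homogeneous of degree one. Each contains two inversions, so both preserve order. From (2.3), and from $\mathrm{tr}[\Phi,\Phi^\dagger]=0$, we get

$$
\mathrm{tr}\big(M\,T(M)^{-1}\big)=\mathrm{tr}\big(M\,T'(M)^{-1}\big)=N. \tag{2.5}
$$

The operator $T$ also makes sense when $\Phi$ is meromorphic, with poles of any order. Indeed, away from the poles we have $\mathrm{tr}\big(M\sum_aA_a^*FS(M)A_a\big)=r$, so the integrand defining $T(M)^{-1}$ is bounded, locally uniformly in $M$.

To compare with (2.2), we factor

$$
\mathcal T=\beta\circ\mathcal S\circ\alpha,\qquad
\alpha(h)=h+\varepsilon\sum_a\phi_a^*h\phi_a,\qquad
\beta(h)^{-1}=h^{-1}+\varepsilon\sum_a\phi_ah^{-1}\phi_a^*, \tag{2.6}
$$

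where $\mathcal S$ is the map $\mathcal T$ for $\Phi=0$. Since $FS(M)=\beta((sMs^*)^{-1})$, the map $\mathcal T'=\beta\circ\mathcal S\circ\Theta\circ\beta^{-1}$ satisfies $\mathcal T'\circ FS=FS\circ T'$ wherever it is defined.

### *2.3. Arithmetic and harmonic means*

In this subsection $\Phi$ is holomorphic. Fix a continuous reference metric $h_\circ$. Use $h_\circ$-unitary frames, and a basis of $V$ with $\mathcal B(h_\circ)=1$. Other metrics are now positive endomorphisms $f$. Put

$$
\rho=\mathcal A(1)=\mathcal T(1)^{-1},\qquad \hat{\mathcal A}(M)=\rho^{-1/2}\mathcal A(M)\rho^{-1/2},\qquad
\hat{\mathcal T}(f)=\hat{\mathcal A}\big(\mathcal B(f)^{-1}\big)^{-1}=\rho^{1/2}\mathcal T(f)\rho^{1/2}.
$$

The maps $\hat{\mathcal A}$ and $\mathcal B$ are unital, so $\hat{\mathcal T}(1)=1$. The derivative of $\hat{\mathcal T}$ at $1$ is the unital completely positive map $\mathcal P=\hat{\mathcal A}\mathcal B$. If $h_\circ$ is a fixed point, then $\hat{\mathcal T}=\mathcal T$.

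A unital completely positive map $\mathcal C$ satisfies Choi's inequality $\mathcal C(Y)^{-1}\le\mathcal C(Y^{-1})$ for $Y>0$ [14]. To see this, apply $\mathcal C$ to the non-negative block matrix $\begin{pmatrix}Y&1\\1&Y^{-1}\end{pmatrix}$ and take a Schur complement. Using the inequality for $\hat{\mathcal A}$ gives $\hat{\mathcal T}f\le\mathcal Pf$. Using it for $\mathcal B$ gives $(\hat{\mathcal T}f)^{-1}\le\mathcal P(f^{-1})$. Since $\mathcal P$ preserves order, induction yields

$$
\big(\mathcal P^k(f^{-1})\big)^{-1}\ \le\ \hat{\mathcal T}^kf\ \le\ \mathcal P^kf \tag{2.7}
$$

for all $k$ and all $f>0$. The non-linear iteration lies between a harmonic and an arithmetic mean of the initial metric.

This converts a linear estimate into a global one. Let $\|\cdot\|$ be the supremum over $X$ of the operator norm. For hermitian $v$, let $\bar v=\frac1r\int\mathrm{tr}\,v\,d\nu$, and let $\mathrm{osc}\,v=2\min_c\|v-c\|$ be the spread of its eigenvalues over $X$. Let $\kappa(f)=e^{\delta(1,f)}$. We claim that

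$$
\|\mathcal P^kv-\bar v\|\le\tfrac14\,\mathrm{osc}\,v\ \text{ for all }v
\quad\Longrightarrow\quad
\kappa(\hat{\mathcal T}^kf)-1\le\tfrac9{16}\big(\kappa(f)-1\big)\ \text{ for all }f>0. \tag{2.8}
$$

Let $a\le f\le b$ with $b/a=\kappa(f)=\kappa$. By convexity, $f^{-1}\le(a+b-f)/ab$. So (2.7) gives

$$
\hat{\mathcal T}^kf\le\bar f+\frac{b-a}4,\qquad
(\hat{\mathcal T}^kf)^{-1}\le\frac1{ab}\Big(a+b-\bar f+\frac{b-a}4\Big).
$$

By the inequality of arithmetic and geometric means, the product of the two bounds is at most $(a+3b)^2/16ab$. This equals $1+(9\kappa-1)(\kappa-1)/16\kappa$, which proves (2.8).

### *2.4. Stability and fixed points*

We now allow poles. A saturated subsheaf is called invariant if $\Phi$ preserves it at the generic point. Write $\chi_F=\chi(F\otimes L^m)/\mathrm{rk}\,F$, and order these polynomials by their values at large $m$. The Higgs bundle is Gieseker stable if $\chi_F<\chi_E$ for all invariant $F$ with $0<\mathrm{rk}\,F<r$. It is polystable if it is a direct sum of stable ones with equal $\chi$.

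> **(A)** *There is an $m_0$, depending only on $(X,L,E)$, such that the following holds for every $m\ge m_0$, every $K$ and every meromorphic $\Phi$. The operator $T$ has a fixed point if and only if $(E,\Phi)$ is Gieseker polystable. In that case $T^k(M)$ converges to a fixed point for every $M>0$. If $(E,\Phi)$ is Gieseker stable, the fixed point is unique up to scale.*

We first choose $m_0$ by a standard boundedness argument, used similarly in [9]. We want $h^0(E\otimes L^m)=r\chi_E(m)$ and the following, for all $m\geq m_0$ and all saturated $F\subset E$ of rank $p\ge1$:

1. $h^0(F\otimes L^m)<(p+1)N/r$.
2. $h^0(F\otimes L^m)-pN/r$ is negative, zero or positive according as $\chi_F<\chi_E$, $\chi_F=\chi_E$ or $\chi_F>\chi_E$.
3. If $\chi_F\ge\chi_E$, then $F\otimes L^m$ is globally generated.

The Le Potier-Simpson estimate [15, §3.3] provides a constant $c$ such that every slope semistable torsion free sheaf $G$ of rank at most $r$ satisfies

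$$
h^0(G\otimes L^m)\le\mathrm{rk}\,G\;\frac{L^d}{d!}\Big[m+\frac{\mu(G)}{L^d}+c\Big]_+^d .
$$

Apply it to the Harder-Narasimhan factors of $F$. Their slopes are at most $\mu_{\max}(E)$, which gives property 1. One of them has slope at most $\mu(F)$. So if $\mu(F)<-C$ with $C$ large, we get $h^0(F\otimes L^m)<pN/r$ for $m$ large independently of $F$, and also $\chi_F<\chi_E$. The saturated subsheaves with $\mu(F)\ge-C$ form a bounded family by Grothendieck's lemma [15, §1.7]. They have finitely many Hilbert polynomials, and for uniformly large $m$ their twists are globally generated with no higher cohomology. This gives properties 2 and 3.

For a subspace $W\subset V$, let $\mathrm{rk}_\Phi W$ be the dimension, at a generic $x$, of the span of all $w(x)$ and $\phi_aw(x)$ with $w\in W$. Suppose that $(E,\Phi)$ is stable. Then

$$
\mathrm{rk}_\Phi W>\frac rN\dim W\qquad\text{for }0\ne W\ne V. \tag{2.9}
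$$

Indeed, let $F\otimes L^m$ be the saturation of the subsheaf generated by $W$, of rank $p$. If $p=r$, (2.9) is clear. If $p<r$ and $F$ is invariant, it follows from property 2. If $F$ is not invariant, then $\mathrm{rk}_\Phi W\ge p+1$, and it follows from property 1.

To get a fixed point, consider the scale invariant function

$$
Z(M)=\int\log\frac{\det\mathcal A(M)}{\det\mathcal A(1)}\,d\nu-\frac rN\log\det M .
$$

The integrand and its $M$-derivatives are bounded, even at poles, because $\pm\mathcal A(Y)\le\|Y\|\mathcal A(1)$ for hermitian $Y$. By (2.3), $dZ=\frac rN\mathrm{tr}\big((T(M)^{-1}-M^{-1})\,dM\big)$. So the critical points of $Z$ are the fixed points of $T$.

Take $Y=\mathrm{diag}(y_1\ge\dots\ge y_N)$, and let $W_j$ be the span of the first $j$ basis sections. Give the $i$-th column of each $A_a$ the weight $y_i$. By the Cauchy-Binet formula, $\det\mathcal A(e^{tY})$ is a positive combination of exponentials $e^{ty}$, where $y$ runs over the total weights of linearly independent $r$-tuples of columns. Hence its logarithm is convex in $t$. The largest total weight is found by choosing columns greedily. Summing by parts and integrating, we find

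$$
\lim_{t\to\infty}\frac{Z(e^{tY})}t=\sum_{j<N}(y_j-y_{j+1})\Big(\mathrm{rk}_\Phi W_j-\frac{rj}N\Big). \tag{2.10}
$$

By (2.9) this is positive unless $Y$ is scalar. Convexity, and compactness of the sphere of traceless $Y$, then give $Z>Z(1)$ outside a compact subset of $\{\det M=1\}$. So $Z$ has a minimum, which is a fixed point.

If $1$ and $e^Y$ are both fixed points, then $Z(e^{tY})$ is constant on $[0,1]$. The integrand is then affine in $t$ on $[0,1]$ for almost every $x$, and so for all $t$ by analyticity. Thus (2.10) vanishes and $Y$ is scalar. This proves uniqueness. In the polystable case, properties 1–3 apply to the summands, which all have the same ratio $N/r$. The direct sum of their fixed points is a fixed point.

Conversely, suppose there is a fixed point. Choose the basis and frames so that $\mathcal A$ and $\mathcal B$ are unital. Let $F$ be invariant of rank $p$ with $\chi_F\ge\chi_E$, and let $\pi$ be the orthogonal projection onto $W=H^0(F\otimes L^m)$. Then $0\le\mathcal A(\pi)\le1$, and $\mathcal A(\pi)$ has generic rank $p$. By (2.3),

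$$
\frac rN\dim W=\int\mathrm{tr}\,\mathcal A(\pi)\,d\nu\le p .
$$

Property 2 forces equality, and $\chi_F=\chi_E$. So $\mathcal A(\pi)$ is generically the projection onto $F$, and $\mathcal A(1-\pi)$ is the complementary projection. Let $F'\otimes L^m$ be generated by $W^\perp$. Then $F+F'=E$ by global generation, and $F\cap F'=0$ since this holds generically. Also $\mathrm{rk}_\Phi W^\perp=r-p=\mathrm{rk}\,F'$, so $F'$ is invariant. We have shown that $(E,\Phi)$ is semistable, and that every invariant $F$ with $\chi_F=\chi_E$ splits off. Hence it is polystable.

For convergence we follow [6]. With $M'=T(M)$,

$$
Z(M')-Z(M)=\int\log\det\big(FS(M)\mathcal A(M')\big)\,d\nu+\frac rN\log\det(MM'^{-1}).
$$

By (2.3), (2.5) and $\log\det Y\le\mathrm{tr}(Y-1)$, both terms are non-positive, and the second vanishes only if $M'=M$. If a fixed point exists, every orbit stays at bounded $\delta_T$ distance from it, and so has a limit point $M_\infty$. As $Z$ decreases along the orbit, $Z(T(M_\infty))=Z(M_\infty)$, so $M_\infty$ is fixed. The $\delta_T$ distance from the orbit to $M_\infty$ is non-increasing, so the whole orbit converges. This establishes (A).

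## 3. The Continuum Limit

### *3.1. The hermitian-Einstein metric and its fluctuations*

From now on $\Phi$ is holomorphic and $(E,\Phi)$ is slope stable. By the Hitchin-Kobayashi correspondence for twisted Higgs bundles [16], equation (2.1) has a smooth solution $h_\infty$, unique up to scale. We take $h_\circ=h_\infty$, and so identify $h_\infty$ with $1$.

The linearization of $\mathcal D$ at $h_\infty$ is

$$
\Delta v=\partial^*\partial v+\sum_a[\phi_a,[\phi_a^\dagger,v]]=\bar\partial^*\bar\partial v+\sum_a[\phi_a^\dagger,[\phi_a,v]] .
$$

The two expressions differ by $[\mathcal D(h_\infty),v]=0$. So $\Delta$ preserves hermitian endomorphisms and equals $\frac12\nabla^*\nabla$ plus a term of order zero. It is the Laplacian of $\bar\partial+\mathrm{ad}\,\Phi$. Its kernel consists of the holomorphic endomorphisms commuting with $\Phi$, which are scalars by stability. Let $\lambda_1$ be its first positive eigenvalue. In a brane compactification, this sets the mass squared of the lightest massive gauge boson. Parabolic smoothing and the spectral gap give

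$$
\|e^{-\tau\Delta}v-\bar v\|\le C_0e^{-\lambda_1\tau}\|v\|\qquad(\tau\ge1). \tag{3.1}
$$

We will prove the following two statements.

> **(B)** *For large $m$, let $h_m$ be the fixed point of $\mathcal T$ with $\bar h_m=1$. There are smooth $u_j$ such that, for all $q$ and $\ell$,*
> $$\Big\|h_m-1-\sum_{j=1}^{q-1}m^{-j}u_j\Big\|_{C^\ell}=O(m^{-q}). \tag{3.2}$$
> *For each $\lambda<\lambda_1$ there are $C$ and $m_1$ such that, for all $m\ge m_1$, all $k\geq0$ and every continuous metric $h$,*
> $$\delta(\mathcal T^kh,h_m)\le C\,\delta_0\,e^{C\delta_0}\,e^{-\lambda k/m},\qquad\delta_0=\delta(h,h_m). \tag{3.3}$$
> *No such bound holds for $\lambda>\lambda_1$.*

> **(C)** *Fix $R>0$ and $\lambda<\lambda_1$. For all large $m$, the operator $T'$ has exactly one fixed point $M_m$, up to scale, in the set $\delta((sMs^*)^{-1},h_\infty)\le R$. Starting anywhere in this set, the iterates of $T'$ are positive definite and converge to a multiple of $M_m$. The $\delta$ distance between the corresponding metrics is at most $Ce^{-\lambda k/m}$, with $C$ independent of $m$. After scaling, the metric $h=(sM_ms^*)^{-1}$ and the $\Phi$-balanced metric $\Theta(h)$ of [1] both converge to $h_\infty$, with expansions of the form (3.2).*

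The analytic input is the Bergman kernel expansion [17,18]. For a smooth metric $g$ on $E$, let $\Pi_g(x,y)$ be $r/N$ times the kernel, with respect to $\nu$, of the orthogonal projection onto $V$. Then $\mathcal S(g)=g\,\Pi_g(x,x)^{-1}$. On the diagonal there is a complete expansion in $C^\infty$,

$$
\Pi_g(x,x)\sim1+\varepsilon\big(\sqrt{-1}\Lambda F_g+\tfrac12\sigma-\zeta\big)+\varepsilon^2b_2(g)+\dots \tag{3.4}
$$

The coefficients are differential expressions in $g$, and the expansion may be differentiated with respect to parameters.

Off the diagonal, let $\varrho$ be the distance from $x$ to $y$ in the metric $\omega(\cdot,J\cdot)$, and let $U$ be parallel transport along the shortest geodesic. Then

$$
\Pi_g(x,y)=e^{-m\varrho^2/4}\,U(x,y)+O\big(m^{-1/2}e^{-c\sqrt m\varrho}\big)+O(m^{-\infty}) \tag{3.5}
$$

for $\varrho$ below a fixed small radius, and $\Pi_g=O(m^{-\infty})$ beyond it. Both expansions are uniform when $g$ and $g^{-1}$ range over sets bounded in $C^\infty$.

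Substituting (3.4) in (2.6), we get a complete expansion with the same uniformity,

$$
\mathcal T(h)\sim h-\varepsilon\,h\mathcal D(h)+\varepsilon^2\mathcal D_2(h)+\dots \tag{3.6}
$$

The same holds for $\mathcal T'$, with different higher coefficients. In particular $\rho=1+O(\varepsilon^2)$ in $C^\infty$. Differentiating (3.6) at $h_\infty$ gives

$$
\mathcal Pv=v-\varepsilon\Delta v+O(\varepsilon^2), \tag{3.7}
$$

uniformly for $v$ in sets bounded in $C^\infty$.

### *3.2. The linearized iteration*

To use (2.8) we need to control $\mathcal P^k$ on data which are merely continuous. We claim that for fixed $\tau$,

$$
\big\|\mathcal P^k-e^{-k\varepsilon\Delta}\big\|_{C^0\to C^0}\le C_\tau\,m^{-1/6}\qquad(k\le\tau m). \tag{3.8}
$$

Put $H=e^{-\varepsilon\Delta}$ and $g=\alpha(h_\infty)$, which is $1+O(\varepsilon)$ in $C^\infty$. The derivatives of $\alpha$ and $\beta$ act pointwise as $1+O(\varepsilon)$. So, up to pointwise factors $1+O(\varepsilon)$, the operator $\mathcal P$ is

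$$
v\ \mapsto\ \frac Nr\int\Pi_g(x,y)\,v(y)\,\Pi_g(x,y)^*\,d\nu(y).
$$

By Riemann-Roch, $\frac Nr\,d\nu=(m/2\pi)^d(1+O(\varepsilon))\,\omega^d/d!$. By (3.5), the kernel of $\mathcal P$ with respect to $\omega^d/d!$ is therefore

$$
\Big(\frac m{2\pi}\Big)^d\Big[e^{-m\varrho^2/2}\,\mathrm{Ad}\,U+O\big(m^{-1/2}e^{-c\sqrt m\varrho}\big)\Big]+O(m^{-\infty}). \tag{3.9}
$$

The short time expansion of the heat kernel [19, ch. 2] shows that $H$ has a kernel of the same form. Subtracting and integrating, we get

$$
\|(\mathcal P-H)v\|\le Cm^{-1/2}\|v\|. \tag{3.10}
$$

For $v\in C^3$ we can do better. Fix $x$, and let $v_x$ be the second order Taylor polynomial of $v$ at $x$, multiplied by a fixed cutoff. Every $C^\ell$ norm of $v_x$ is at most $C_\ell\|v\|_{C^2}$. So (3.7) gives $\|(\mathcal P-H)v_x\|\le C\varepsilon^2\|v\|_{C^2}$. The remainder satisfies $|v-v_x|\le C\varrho^3\|v\|_{C^3}$, and the third absolute moment of (3.9) is $O(m^{-3/2})$. Evaluating at $x$ gives

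$$
\|(\mathcal P-H)v\|\le Cm^{-3/2}\|v\|_{C^3}. \tag{3.11}
$$

Now we telescope:

$$
\mathcal P^k-H^k=\sum_{j=0}^{k-1}\mathcal P^{k-1-j}(\mathcal P-H)H^j .
$$

The map $\mathcal P$ has norm one, being unital and completely positive. The heat semigroup satisfies $\|H^jv\|\le C\|v\|$ and $\|H^jv\|_{C^3}\le C(1+(m/j)^{3/2})\|v\|$. By (3.10), the terms with $j\le m^{1/3}$ contribute $O(m^{-1/6})$ in total. By (3.11), each later term has norm at most $C(m^{-3/2}+j^{-3/2})$, and these also sum to $O(m^{-1/6})$. This proves (3.8).

### *3.3. Complexified metrics*

We would like to treat $\mathcal T$ and $\mathcal T'$ together, although $\mathcal T'$ need not preserve order. For this it helps to allow non-hermitian $f$. In the Banach algebra of continuous endomorphisms of $E$, consider the balls

$$
\Omega_t=\{f:\ \|f-\cosh t\|<\sinh t\}.
$$

The hermitian elements of $\Omega_t$ are those with $e^{-t}<f<e^t$. We need three properties, which hold equally for matrices.

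First, unital completely positive maps preserve $\Omega_t$, because they are norm contractions. Second, so does inversion. Elements of $\Omega_t$ are invertible, and the defining condition reads

$$
f^*f-(f+f^*)\cosh t+1<0 .
$$

Multiplying by $(f^{-1})^*$ on the left and $f^{-1}$ on the right gives the same condition for $f^{-1}$. Third, the triangle inequality shows that the $\eta$-neighbourhood of $\Omega_t$ lies in $\Omega_{t'}$, where $e^{-t'}=e^{-t}-\eta$.

By the first two properties, $\hat{\mathcal T}$ is a holomorphic map of $\Omega_t$ to itself. Let $\mathcal R$ denote either $\mathcal T$ or $\mathcal T'$. For fixed $t$ and large $m$, we claim that $\mathcal R$ is holomorphic on $\Omega_t$ and

$$
\|\mathcal Rf-\hat{\mathcal T}f\|\le C_t\,\varepsilon^2\qquad(f\in\Omega_t). \tag{3.12}
$$

For $\mathcal T$ this follows from $\rho=1+O(\varepsilon^2)$. For $\mathcal T'$, note that $\alpha$, $\beta^{\pm1}$ and $\Theta$ are pointwise rational maps, equal to the identity up to $O(\varepsilon)$ on $\Omega_t$. To first order,

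$$
\beta^{-1}(f)=f+\varepsilon\sum_af\phi_af^{-1}\phi_a^*f+O(\varepsilon^2),
$$

$$
\Theta(f)=f+\varepsilon\sum_a\big(\phi_a^*f\phi_a-f\phi_af^{-1}\phi_a^*f\big)+O(\varepsilon^2).
$$

Hence $\Theta\circ\beta^{-1}=\alpha+O(\varepsilon^2)$. The map $\mathcal S$ differs from its own hatted version by factors $1+O(\varepsilon)$, by (3.4). So $\beta\circ\mathcal S$ is holomorphic and uniformly bounded on each $\Omega_t$. By Cauchy's estimate on a larger ball, it is uniformly Lipschitz there. This gives (3.12).

Now fix $\tau$ and $t$, and let $m$ be large and $j\le\tau m$. By (3.12) and the third property, each application of $\mathcal R$ lowers $e^{-t}$ by at most $C_{t+1}\varepsilon^2$. Therefore

$$
\mathcal R^j(\Omega_t)\subset\Omega_{t+1}. \tag{3.13}
$$

On hermitian elements $\hat{\mathcal T}$ does not increase $\delta_T$, so the errors in (3.12) at worst add up:

$$
\|\mathcal R^jf-\hat{\mathcal T}^jf\|\le C_{t,\tau}\,\varepsilon\qquad(f=f^*\in\Omega_t). \tag{3.14}
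$$

The ball $\Omega_1$ contains all $f$ with $\|f-1\|<1-e^{-1}$. By (3.13) and Cauchy's estimates, the first and second derivatives of $\mathcal R^j$ and $\hat{\mathcal T}^j$ are bounded on $\|f-1\|\le\frac12$ by an *absolute* constant $C_1$.

Take $\tau$ to be an integer and put $G=\mathcal R^{\tau m}$. Comparing difference quotients of step $\sqrt\varepsilon$ in (3.14), we find $DG(1)=\mathcal P^{\tau m}+O(\sqrt\varepsilon)$ on hermitian endomorphisms. With (3.8), this gives

$$
\big\|DG(f)-e^{-\tau\Delta}\big\|\le C_1\|f-1\|+o(1) \tag{3.15}
$$

for hermitian $f$ with $\|f-1\|\le\frac12$. Here $o(1)$ refers to $m\to\infty$ at fixed $\tau$, uniformly in $f$.

### *3.4. Convergence of the iteration*

Given $0<\lambda<\lambda_1$, choose $\tau$ large and then $\theta$ small, so that

$$
8\big(C_0e^{-\lambda_1\tau}+C_1\theta\big)<e^{-\lambda\tau}\le\tfrac12,\qquad \theta\le\tfrac12 . \tag{3.16}
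$$

Let $B$ be the set of hermitian $f$ with $\bar f=1$ and $\|f-1\|\le\theta$, and put $\tilde G(f)=G(f)/\overline{G(f)}$. For large $m$ we have $\|G(f)-1\|\le\frac12$ on $B$, so $\|D\tilde G(f)v\|\le8\|DG(f)v\|$. Tangent vectors to $B$ have $\bar v=0$. So (3.1), (3.15) and (3.16) show that $\tilde G$ has Lipschitz constant at most $e^{-\lambda\tau}$ on $B$. Also $\tilde G(1)=1+O(\varepsilon)$ by (3.14).

Thus $\tilde G$ is a contraction of $B$ into itself. It has a unique fixed point $h_m\in B$, and $h_m=1+O(\varepsilon)$. In this subsection and the next, $h_m$ denotes this point for either choice of $\mathcal R$.

The normalization of $\mathcal Rh_m$ is also a fixed point of $\tilde G$ in $B$, so $\mathcal Rh_m=c\,h_m$ for some $c>0$. Write $\mathcal Rh_m=FS(M)$, where $M$ is the matrix produced in this step. Then $T$ or $T'$ sends $M$ to $M/c$, and (2.5) forces $c=1$. So $h_m$ and $M$ are true fixed points.

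Next we show that distant initial data reach $B$. By (3.1), (3.8) and (3.16), the hypothesis of (2.8) holds for $k=\tau m$. Combining (2.8) with (3.14), we get

$$
\kappa(Gf)-1\le\tfrac9{16}\big(\kappa(f)-1\big)+C_R\,\varepsilon\qquad\text{if }\delta(1,f)\le R+1 .
$$

For large $m$, the map $G$ preserves this set. After a number of applications of $G$ bounded independently of $m$, we have $\kappa-1\le\theta$, and the normalized metric lies in $B$. From then on its distance to $h_m$ shrinks by $e^{-\lambda\tau}$ every $\tau m$ steps. Intermediate steps are controlled by (3.13) and the Lipschitz bound $C_1$. In particular, all iterates remain positive, and their distance to $h_m$ is at most $Ce^{-\lambda k/m}$.

The overall scale converges too. If $\mathcal R^kf=c_kf_k$ with $\bar f_k=1$, then $c_{k+1}/c_k=1+O(\|f_k-h_m\|)$, and these errors are summable. Any fixed point in the bounded set is attracted to a multiple of $h_m$, and so equals one. Finally, $\beta$ moves the bounded set in (C) by only $O(\varepsilon)$, and $T'(M)$ is a continuous function of $FS(M)$. This proves (C), apart from the expansions.

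For $\mathcal R=\mathcal T$ we can drop the bound on the initial data. Apply section 2.3 again, now with $h_\circ=h_m$, so that $\hat{\mathcal T}=\mathcal T$ exactly. The new operator $\mathcal P^{\tau m}$ is $DG(h_m)$, written in $h_m$-unitary frames. By (3.15) and $h_m=1+O(\varepsilon)$, it equals $e^{-\tau\Delta}+o(1)$. So (2.8) applies, and

$$
e^{\delta(Gh,\,h_m)}-1\le\tfrac9{16}\big(e^{\delta(h,\,h_m)}-1\big) \tag{3.17}
$$

for *every* $h$, once $m$ exceeds a threshold independent of $h$.

The normalized orbit therefore enters $B$ after $n_0\le C(1+\delta_0)$ applications of $G$. Its distance to $h_m$ never exceeds $\delta_0$, and on $B$ the distance $\delta$ is comparable to the norm. After $n$ applications of $G$, the distance is thus at most $C\delta_0e^{-\lambda\tau(n-n_0)}$. Intermediate steps do not increase it, and (3.3) follows.

Suppose that (3.3) held for some $\lambda>\lambda_1$. Linearize it at $h_m$, put $k=\tau m$, and let $m\to\infty$ using (3.15). We would get $\mathrm{osc}(e^{-\tau\Delta}v)\le Ce^{-\lambda\tau}\mathrm{osc}\,v$ for all positive integers $\tau$. This fails for a hermitian eigenvector with eigenvalue $\lambda_1$, so the exponent is optimal.

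### *3.5. Corrections in 1/m*

We construct approximate fixed points order by order, as in [2,3]. We look for $f_q=1+\sum_{j<q}\varepsilon^ju_j$ with $\bar u_j=0$, and a polynomial $c_q=1+O(\varepsilon^2)$, such that

$$
\mathcal Rf_q=c_qf_q+O(\varepsilon^{q+1})\quad\text{in }C^\infty. \tag{3.18}
$$

For $q=1$ this is (3.6). Suppose it holds for $q$, with leading error $\varepsilon^{q+1}w$. By (3.6), adding $\varepsilon^qu$ to $f_q$ changes the left side by $\varepsilon^qu-\varepsilon^{q+1}\Delta u+O(\varepsilon^{q+2})$. So we solve $\Delta u_q=w-\bar w$ with $\bar u_q=0$, and put $c_{q+1}=c_q+\varepsilon^{q+1}\bar w$.

Homogeneity and the Lipschitz bound $C_1$ give $\mathcal R^{j+1}f_q=c_q\mathcal R^jf_q+O(\varepsilon^{q+1})$ for $j\le\tau m$. The powers $c_q^j$ are $1+O(\varepsilon)$. Summing, we get $\tilde Gf_q=f_q+O(\varepsilon^q)$, and the contraction property yields

$$
\|h_m-f_q\|=O(\varepsilon^q).
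$$

Since $\mathcal Rh_m=h_m$, it follows that $c_q=1+O(\varepsilon^q)$.

To control derivatives, write $\mathcal Rf=FS(M(f))$ in the basis with $\mathcal B(1)=1$. Near $f=1$, the matrix $M(f)$ is uniformly positive and uniformly Lipschitz in $f$, in the operator norm. The derivatives of $s$ grow at most polynomially in $m$, by Cauchy's estimates on balls of radius $m^{-1/2}$. So $\mathcal R$ is Lipschitz from $C^0$ to $C^\ell$ with constant $Cm^{a}$, where $a$ depends on $\ell$ but not on $q$. Therefore

$$
\|h_m-f_q\|_{C^\ell}\le\|\mathcal Rh_m-\mathcal Rf_q\|_{C^\ell}+\|\mathcal Rf_q-f_q\|_{C^\ell}=O(m^{a-q}).
$$

As $q$ is arbitrary, this proves (3.2) for both choices of $\mathcal R$. The two metrics in (C) are $\beta^{-1}(h_m)$ and $\Theta(\beta^{-1}(h_m))$, and they inherit expansions. This completes the proof of (B) and (C).

The expansion permits extrapolation in the level. For example, $2h_{2m}-h_m=h_\infty+O(m^{-2})$ in every $C^\ell$. A fixed linear combination of $h_m,h_{2m},\dots,h_{qm}$ has error $O(m^{-q})$.

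### *3.6. Heat flow and numerical integration*

Order preservation also identifies the dynamics. Let $h(t)$ be a smooth solution of the heat flow $h^{-1}\dot h=-\mathcal D(h)$ on $[0,\tau]$. By (3.6), $\delta_T(\mathcal Th(t),h(t+\varepsilon))\le C\varepsilon^2$. Since $\mathcal T$ does not increase $\delta_T$, we get

$$
\delta_T\big(\mathcal T^kh(0),\,h(k/m)\big)\le Ck/m^2\qquad(k\le\tau m).
$$

No stability is needed for this. The argument is analogous to Berman's for the Kähler-Ricci flow, and a continuous time version for $\Phi=0$ is due to Keller and Seyyedali [20].

In practice the integral in $\mathcal B$ is replaced by an average over sample points. Suppose we use $n$ fresh independent points, distributed according to $\nu$, at each step. Fix an initial metric. By (B), there is a number of steps $k=O(m\log m)$ after which the exact iteration is within $O(1/m)$ of $h_\infty$. Put $\eta=1/km$.

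If each sampled matrix lies between $(1-\eta)\mathcal B(h)$ and $(1+\eta)\mathcal B(h)$, the accumulated error is $O(k\eta)=O(1/m)$. As long as this has held, the current metric $h$ is at bounded distance from $h_m$. In a basis with $\mathcal B(h)=1$, the sampled summands are non-negative matrices with mean $1$ and trace $\frac Nr\mathrm{tr}(h\,\mathcal T(h)^{-1})\le CN$. The matrix Chernoff inequality [21] then bounds the probability of failure at the next step by $2N\exp(-n\eta^2/C'N)$.

We sum over the steps and use $N=O(m^d)$. With probability at least $1-1/m$, the sampled iteration therefore finds $h_\infty$ up to $\delta=O(1/m)$, using $O(m\log m)$ steps and $O(m^{d+4}\log^3m)$ points per step. The constants depend on the Higgs bundle and the initial metric, and we have not tried to optimize the powers.

Statements (B) and (C) cover $K_X(D)$-valued Higgs fields when $K_X(D)$ is given a smooth metric. For a Higgs field whose norm really diverges along $D$, statement (A) gives a convergent iteration at each large level. To take $m\to\infty$ in that case, one would need a version of (3.8) for singular metrics, as well as a way to prescribe parabolic weights. These problems remain open.
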